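\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathbb{C}}

\title[Ext-vanishing by a product formula]{Ext-vanishing for $(\GL_{n+1}(F),\GL_n(F))$ by a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan and Savin on the vanishing of higher Ext groups between generic representations of $\GL_{n+1}(F)$ and $\GL_n(F)$. A product formula, obtained by Mackey theory, replaces the theory of Bernstein--Zelevinsky derivatives.
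\end{abstract}

\maketitle

\section{Introduction}

Restriction from $\GL_{n+1}(F)$ to $\GL_n(F)$, over a non-archimedean local field $F$, is the most basic of the Gan--Gross--Prasad branching problems \cite{GGP}. Put $G_n=\GL_n(F)$, and let $\pi_1$ and $\pi_2$ be irreducible generic representations of $G_{n+1}$ and $G_n$. Confirming a conjecture of Prasad \cite{Pr}, Chan and Savin \cite[Theorem 4.1]{CS} proved that
\[
\Hom_{G_n}(\pi_1,\pi_2)\cong\CC \quad\text{and}\quad \Ext^i_{G_n}(\pi_1,\pi_2)=0 \text{ for } i>0.
\]
They shorten the Zelevinsky segments of $\pi_1$ step by step. Each step uses either the left or the right Bernstein--Zelevinsky filtration, and a combinatorial argument shows that one of the two is always available. Chan \cite{Ch2} later gave a second proof, which allows $\pi_1$ and $\pi_2^\vee$ to be arbitrary standard modules. It removes an extremal segment from one of the two representations, using left and right filtrations, Rankin--Selberg models of higher corank, and a duality which exchanges the roles of $\pi_1$ and $\pi_2$. Both proofs also use second adjointness and projectivity of the Gelfand--Graev representation.

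\smallskip

In this paper we give a proof which needs none of these tools, and which also covers standard modules. For representations $\pi$ and $\sigma$ of the same group $G_n$, consider the graded vector space
\[
E(\pi,\sigma)=\HH_*(G_n,\pi\otimes\sigma\otimes\omega_n),
\]
where $\omega_n$ is the Schwartz space of $F^n$. The branching problem reduces at once to showing that $E(\pi,\sigma)\cong\CC$, in degree $0$, for standard $\pi$ and $\sigma$. The key observation is that $E$ is multiplicative:
\[
E(\alpha\times\alpha',\beta'\times\beta)\cong E(\alpha,\beta)\otimes E(\alpha',\beta'),
\]
under a condition on central characters of Jacquet modules. For example, suppose that $\alpha,\alpha',\beta,\beta'$ are characters of $F^\times$, and let $\nu$ be the absolute value. The group $G_2$ has two orbits on $\mathbb P^1\times\mathbb P^1$. The open orbit, whose stabilizer is the diagonal torus, gives the right hand side. The closed orbit gives nothing unless $\alpha\beta'=\nu^{-1/2}$ or $\alpha'\beta=\nu^{1/2}$. The computation in general is the same, with blocks in place of matrix entries.

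To use the formula, we double the rank. Opposite each essentially square integrable factor of $\pi$ or of $\sigma$ we place a cuspidal representation of the same size. This produces representations $\pi\times\pi'$ and $\sigma'\times\sigma$ of $G_{2n}$. Applying the formula to them in two ways gives
\[
E(\pi,\sigma)\otimes E(\pi',\sigma')\cong\CC .
\]
Thus $E(\pi,\sigma)$ is one dimensional and lies in degree $0$.

\smallskip

Apart from generalities on smooth representations, we use only the classical facts listed in Section \ref{S:classical} and Casselman's criterion. We use neither the multiplicity one theorem \cite{AGRS} nor the Euler--Poincar\'e formula of \cite{Pr}. The second result of \cite{CS}, on projectivity, is not discussed here.

Several ingredients have antecedents. The space $E(\pi,\sigma)$ is the homological version of the $\GL_n\times\GL_n$ model of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}, and the product formula is analogous to the multiplicativity of their $\gamma$-factors. For principal series, integrals over the open orbit are studied in \cite{LLSS}, and Bruhat filtrations of this model are used in the archimedean part of \cite{Ch2}. Auxiliary cuspidal representations appear in \cite[\S 15]{GGP}, \cite{CS} and \cite{Ch2}, and Lemma \ref{L:restriction} is a reduction of the kind found in \cite{GGP} and \cite{Ch1}. Ordering the factors of both representations together, and discarding orbits by inequalities on exponents, are ideas from M\oe glin and Waldspurger \cite{MW}; see also \cite{Ch2} and \cite{Che}. What we add is the product formula in all degrees and the doubling argument.

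\section{Homology and exponents}

This section fixes notation and states the standard results which we shall use.

\subsection{Notation}
Let $\varpi$ be a uniformizer of $F$, with $|\varpi|=q^{-1}$, and let $\nu=|\det|$. All representations are smooth and complex, and $\pi^\vee$ is the smooth dual of $\pi$. We write $X_G$ for the $G$-coinvariants of $X$, and $\ind$ for \emph{unnormalized} compact induction. The identity $\ind_H^G(X)\otimes Y\cong\ind_H^G(X\otimes Y)$ will be used freely. Let $\delta_H(h)$ be the modulus of the automorphism $x\mapsto hxh^{-1}$ of $H$.

Let $P$ be the block upper triangular subgroup of $G_{a+b}$ with Levi factor $G_a\times G_b$ and unipotent radical $N$. Normalized induction and the normalized Jacquet module are
\[
\alpha\times\alpha'=\ind_P^{G_{a+b}}\bigl(\delta_P^{1/2}\,\alpha\boxtimes\alpha'\bigr),\qquad r_{a,b}(\pi)=\delta_P^{-1/2}\,\pi_N .
\]

\subsection{Homology}
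For a locally compact totally disconnected group $G$, let $\HH_i(G,-)$ be the left derived functors of $X\mapsto X_G$ on smooth representations, and let $\HH_*=\bigoplus_{i\geq0}\HH_i$. As a graded space, $\CC$ is always placed in degree $0$. The next lemma is well known.

\begin{lemma}\label{L:homology}
Let $X$ and $Y$ be smooth representations.
\begin{enumerate}
\item $\Ext^i_G(X,Y^\vee)$ is the linear dual of $\HH_i(G,X\otimes Y)$.
\item If $G$ is unimodular and $H$ is a closed subgroup, then $\HH_*(G,\ind_H^GX)\cong\HH_*(H,\delta_H^{-1}X)$.
\item $\HH_*(G\times G',X\boxtimes Y)\cong\HH_*(G,X)\otimes\HH_*(G',Y)$.
\item Let $N$ be a closed normal subgroup of $G$ which is an increasing union of compact subgroups, and let $z\in G$ be central modulo $N$. If $z-1$ is bijective on $X_N$, then $\HH_*(G,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a resolution of the trivial representation by direct sums of modules $\ind_K^G\CC$, with $K$ open and compact. These modules are projective. They remain so when tensored with a smooth representation or restricted to a closed subgroup. In particular, the complex $(\mathcal P\otimes X)_G$ computes $\HH_*(G,X)$. Part (1) holds because $\Hom_G(\mathcal P\otimes X,Y^\vee)$ is dual to $(\mathcal P\otimes X\otimes Y)_G$. Part (2) follows from the natural isomorphism $(\ind_H^GW)_G\cong(\delta_H^{-1}W)_H$, given by integration over $H\backslash G$ (see \cite[2.29]{BZ1}), with $W=\mathcal P\otimes X$. Part (3) is the K\"unneth formula for complexes of vector spaces.

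In (4), the functor $X\mapsto X_N$ is exact, and it preserves projectives since its right adjoint, inflation, is exact. Hence $\HH_*(G,X)\cong\HH_*(G/N,X_N)$. The automorphism $z-1$ of $X_N$ induces a bijection on homology. It also induces zero, because it lifts to the endomorphism $z-1$ of a projective resolution, which vanishes on coinvariants.
\end{proof}

\subsection{Standard modules}\label{S:classical}
Cuspidal and essentially square integrable representations are understood to be irreducible. For such a representation $\tau$, let $e(\tau)$ be the real number for which $\nu^{-e(\tau)}\tau$ has unitary central character. A \emph{standard module} is a product $\tau_1\times\dots\times\tau_k$ of essentially square integrable representations with $e(\tau_1)\geq\dots\geq e(\tau_k)$.

Let $U_n\subset G_n$ be the group of upper triangular unipotent matrices, $\psi$ a non-degenerate character of $U_n$, and $M_n\subset G_n$ the stabilizer of the row vector $(0,\dots,0,1)$. We need the following facts.
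\begin{itemize}
\item[(A)] An irreducible generic representation is a product of essentially square integrable representations, which may be taken in any order \cite[1.9, 9.3, 9.7]{Ze}. Hence it is standard, and so is its contragredient.
\item[(B)] If $\tau$ is essentially square integrable and $\rho$ is cuspidal, then for all $s\in\CC$ outside a countable set, $\tau\times\nu^s\rho$ is irreducible and isomorphic to $\nu^s\rho\times\tau$ \cite[1.9, 9.7]{Ze}.
\item[(C)] An essentially square integrable representation $\tau$ of $G_n$ has a unique Whittaker model, that is, $\dim(\tau\otimes\psi)_{U_n}=1$; see \cite{GK} and \cite[9.3, 9.7]{Ze}.
\item[(D)] Every $G_n$ has cuspidal representations (see \cite{BK}). The restriction of any of them to $M_n$ is isomorphic to $\ind_{U_n}^{M_n}\psi$ \cite{GK}.
\end{itemize}

\subsection{Exponents}
Let $\pi$ be a representation of $G_n$ of finite length. For $0\leq t\leq n$ put
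\begin{align*}
L_t(\pi)&=\{\text{eigenvalues of }\diag(\varpi 1_t,1_{n-t})\text{ on }r_{t,n-t}(\pi)\},\\
R_t(\pi)&=\{\text{eigenvalues of }\diag(1_{n-t},\varpi 1_t)\text{ on }r_{n-t,t}(\pi)\}.
\end{align*}
These are central elements acting on modules of finite length. So both sets are finite, and each operator is annihilated by a polynomial whose roots lie in the corresponding set. A tensor product of such operators is annihilated by a polynomial whose roots are products of eigenvalues. In particular, if no such product is $1$, then the tensor product minus the identity is bijective. Note also that
\begin{equation}\label{E:twist}
L_t(\nu^s\pi)=q^{-ts}L_t(\pi),\qquad R_t(\nu^s\pi)=q^{-ts}R_t(\pi).
\end{equation}

\begin{lemma}\label{L:exponents}
Let $\pi=\tau_1\times\dots\times\tau_k$, where the $\tau_j$ are essentially square integrable, and let $c\in\mathbb R$.
\begin{enumerate}
\item If $e(\tau_j)\geq c$ for all $j$, then $|\lambda|\leq q^{-tc}$ for all $\lambda\in L_t(\pi)$.
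\item If $e(\tau_j)\leq c$ for all $j$, then $|\lambda|\geq q^{-tc}$ for all $\lambda\in R_t(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the geometric lemma \cite[2.12]{BZ2}, every element of $L_t(\pi)$ is a product $\lambda_1\cdots\lambda_k$ with $\lambda_j\in L_{t_j}(\tau_j)$ and $\sum t_j=t$. The same holds for $R_t$. In view of \eqref{E:twist}, we may therefore assume that $k=1$ and $e(\tau_1)=c=0$. The cases $t=0,n$ are then clear. For $0<t<n$, Casselman's criterion \cite[Proposition III.1.1]{Wa} says that $|\lambda|<1$ for all $\lambda\in L_t(\tau_1)$. This gives (1). It also gives (2), because $\diag(1_{n-t},\varpi1_t)=\varpi\cdot\diag(\varpi1_{n-t},1_t)^{-1}$ and the central character is unitary.
\end{proof}

\section{Rankin--Selberg homology}

In this section we establish three properties of $E$: its value against a cuspidal representation, its relation to the branching problem, and the product formula.

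Let $\omega_n$ be the space of locally constant, compactly supported functions on the space $F^n$ of row vectors, with the action $(gf)(v)=\nu(g)^{1/2}f(vg)$ of $G_n$. For representations $\pi$ and $\sigma$ of $G_n$, let
\[
E(\pi,\sigma)=\HH_*(G_n,\pi\otimes\sigma\otimes\omega_n).
\]
This is symmetric in $\pi$ and $\sigma$.

\subsection{Cuspidal representations}

\begin{lemma}\label{L:cuspidal}
Let $\tau$ be an essentially square integrable and $\rho$ a cuspidal representation of $G_n$, with $e(\tau)+e(\rho)=0$. Then $E(\tau,\rho)\cong\CC$.
\end{lemma}

\begin{proof}
Evaluation at $0$ gives an exact sequence
\[
0\to\ind_{M_n}^{G_n}\nu^{1/2}\to\omega_n\to\nu^{1/2}\to0 .
\]
The central element $\varpi1_n$ acts on $\tau\otimes\rho\otimes\nu^{1/2}$ by a scalar of absolute value $q^{-n/2}$, so this module has no homology, by Lemma \ref{L:homology}(4). Fact (D), applied to $\nu^{1/2}\rho$, gives
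\[
\tau\otimes\rho\otimes\ind_{M_n}^{G_n}\nu^{1/2}\cong\ind_{U_n}^{G_n}(\tau\otimes\psi).
\]
Hence $E(\tau,\rho)\cong\HH_*(U_n,\tau\otimes\psi)$. Taking $U_n$-coinvariants is exact, so this is $\CC$ by (C).
\end{proof}

\subsection{Restriction}
Fix $t\geq1$, and let $v_1\in F^t$ denote the first $t$ coordinates of a row vector $v$. The subspace $v_1=0$ is stable under block upper triangular matrices whose first block has size $t$. For any group of such matrices we have an exact sequence
\begin{equation}\label{E:open-closed}
0\to\omega^{\mathrm o}\to\omega\to\omega^{\mathrm c}\to0,
\end{equation}
where $\omega^{\mathrm o}$ and $\omega^{\mathrm c}$ are the Schwartz spaces of the open set $v_1\neq0$ and of the closed set $v_1=0$. (We drop the subscript of $\omega$ when the rank is clear.)

\begin{lemma}\label{L:restriction}
Let $\pi$ be a representation of $G_{n+1}$ of finite length and $\sigma$ a representation of $G_n$. For all sufficiently large real $s$,
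\[
E(\pi,\nu^s\times\sigma)\cong\HH_*(G_n,\pi\otimes\sigma),
\]
where $\nu^s$ is viewed as a character of $G_1$.
\end{lemma}

\begin{proof}
Let $P$ be the block upper triangular subgroup with Levi factor $G_1\times G_n$, and $N$ its unipotent radical. The left hand side is the homology of
\[
\ind_P^{G_{n+1}}\bigl(\delta_P^{1/2}(\nu^s\boxtimes\sigma)\otimes\pi\otimes\omega\bigr).
\]
Apply \eqref{E:open-closed} with $t=1$. By Lemma \ref{L:homology}(2), the quotient contributes the $P$-homology of $(\nu^s\boxtimes\sigma)\otimes\delta_P^{-1/2}\pi\otimes\omega^{\mathrm c}$. The $N$-coinvariants of this module are $(\nu^s\boxtimes\sigma)\otimes r_{1,n}(\pi)\otimes\omega^{\mathrm c}$, on which $\diag(\varpi,1_n)$ has eigenvalues in $q^{-s-1/2}L_1(\pi)$. For large $s$ none of these is $1$, and the contribution vanishes by Lemma \ref{L:homology}(4).

The set $v_1\neq0$ is the $P$-orbit of $(1,0,\dots,0)$, whose stabilizer is $\diag(1,G_n)$. Thus $\omega^{\mathrm o}\cong\ind_{G_n}^P\nu^{1/2}$. Since $\delta_P=\nu^{-1}$ on the stabilizer, the submodule given by $\omega^{\mathrm o}$ is $\ind_{G_n}^{G_{n+1}}(\pi\otimes\sigma)$, with homology $\HH_*(G_n,\pi\otimes\sigma)$. Finally, $\diag(1,G_n)$ is conjugate to the usual copy $\diag(G_n,1)$.
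\end{proof}

\subsection{The product formula}

\begin{proposition}\label{P:product}
Let $\alpha,\beta$ be representations of $G_a$ and $\alpha',\beta'$ representations of $G_b$, all of finite length. Assume that, for $1\leq t\leq\min(a,b)$,
\begin{equation}\label{E:condition}
q^{t/2}\notin L_t(\alpha)\cdot L_t(\beta')\quad\text{and}\quad q^{-t/2}\notin R_t(\alpha')\cdot R_t(\beta).
\end{equation}
Then there is an isomorphism of graded vector spaces
\[
E(\alpha\times\alpha',\beta'\times\beta)\cong E(\alpha,\beta)\otimes E(\alpha',\beta').
\]
\end{proposition}

\begin{proof}
Let $G=G_{a+b}$. The representation $(\alpha\times\alpha')\otimes(\beta'\times\beta)$ is the space of sections of a $G$-equivariant sheaf on the set of pairs $(V,V')$ of subspaces of the column space $F^{a+b}$, of dimensions $a$ and $b$. The $G$-orbits on this set are indexed by $t=\dim(V\cap V')$, where $0\leq t\leq\min(a,b)$.

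Fix $t$, and divide the coordinates into four consecutive blocks of sizes
\[
(n_1,n_2,n_3,n_4)=(t,\,a-t,\,b-t,\,t).
\]
Let $V$ be spanned by blocks $1,2$ and $V'$ by blocks $1,3$. Let $P$ and $Q$ be their stabilizers. Then $H=P\cap Q$ consists of the invertible matrices
\[
h=\begin{pmatrix}
h_{11}&h_{12}&h_{13}&h_{14}\\
0&h_{22}&0&h_{24}\\
0&0&h_{33}&h_{34}\\
0&0&0&h_{44}
\end{pmatrix}.
\]
It acts on $\alpha,\alpha',\beta',\beta$ through the submatrices $\left(\begin{smallmatrix}h_{ii}&h_{ij}\\0&h_{jj}\end{smallmatrix}\right)$ with $ij=12,34,13,24$, respectively. By Mackey theory \cite[\S 5]{BZ2}, the module $(\alpha\times\alpha')\otimes(\beta'\times\beta)\otimes\omega$ has a filtration with one subquotient for each $t$, namely
\[
I_t=\ind_H^G\bigl(\delta_P^{1/2}\delta_Q^{1/2}\,\alpha\otimes\alpha'\otimes\beta'\otimes\beta\otimes\omega\bigr).
\]
Put $d_{ij}(h)=|\det h_{ii}|^{n_j}|\det h_{jj}|^{-n_i}$. On $H$ we have
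\[
\delta_P=d_{13}d_{14}d_{23}d_{24},\qquad
\delta_Q=d_{12}d_{14}d_{23}^{-1}d_{34},\qquad
\delta_H=d_{12}d_{13}d_{14}d_{24}d_{34}.
\]
Therefore Lemma \ref{L:homology}(2) gives $\HH_*(G,I_t)\cong\HH_*(H,Y\otimes\omega)$, where
\[
Y=d_{12}^{-1/2}\alpha\ \otimes\ d_{34}^{-1/2}\alpha'\ \otimes\ d_{13}^{-1/2}\beta'\ \otimes\ d_{24}^{-1/2}\beta .
\]
The four twists are exactly those which normalize the Jacquet modules of the four factors.

If $t=0$, then $H=G_a\times G_b$ and $Y\otimes\omega=(\alpha\otimes\beta\otimes\omega_a)\boxtimes(\alpha'\otimes\beta'\otimes\omega_b)$. By Lemma \ref{L:homology}(3), the homology is $E(\alpha,\beta)\otimes E(\alpha',\beta')$. So it remains to show that $\HH_*(H,Y\otimes\omega)=0$ for $t\geq1$. We apply Lemma \ref{L:homology}(4) to each of the two pieces given by \eqref{E:open-closed}. Write row vectors in blocks, as $v=(v_1,v_2,v_3,v_4)$.

\smallskip
\emph{The closed piece.} Let $N$ be the normal unipotent subgroup of $H$ with coordinates $h_{12},h_{13},h_{14}$. The element $z=\diag(\varpi1_t,1,1,1)$ is central modulo $N$. Both $N$ and $z$ fix every vector with $v_1=0$. Hence $N$ acts trivially on $\omega^{\mathrm c}$, and $z$ acts by $\nu(z)^{1/2}=q^{-t/2}$. It follows that
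\[
(Y\otimes\omega^{\mathrm c})_N\cong r_{t,a-t}(\alpha)\otimes r_{t,b-t}(\beta')\otimes W,
\]
where $W$ is the product of the remaining factors, on which $z$ acts by $q^{-t/2}$. The eigenvalues of $z$ thus lie in $q^{-t/2}L_t(\alpha)L_t(\beta')$. By \eqref{E:condition}, $z-1$ is bijective, so $\HH_*(H,Y\otimes\omega^{\mathrm c})=0$.

\smallskip
\emph{The open piece.} Let $N'$ be the normal unipotent subgroup of $H$ with coordinates $h_{14},h_{24},h_{34}$. The element $z'=\diag(1,1,1,\varpi1_t)$ is central modulo $N'$. The subgroup $Z\subset N'$ with coordinate $h_{14}$ acts trivially on $Y$, and acts on vectors by $v_4\mapsto v_4+v_1h_{14}$.

We claim that the $Z$-invariant map
\[
f\mapsto\int_{F^t}f(v_1,v_2,v_3,v_4)\,dv_4
\]
is injective on $(\omega^{\mathrm o})_Z$. Indeed, let $f\in\omega^{\mathrm o}$ have integral zero. Choose a lattice $\Lambda\subset F^t$ containing $v_4$ for all $v$ in the support of $f$. Since $v_1$ is bounded away from $0$ on the support, there is a lattice $Z_0\subset Z$ such that $v_1Z_0\supset\Lambda$ for all these $v$. Each coset of $v_1Z_0$ either contains $\Lambda$ or is disjoint from it. So the average of $f$ over $Z_0$ is zero, which proves the claim.

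The group $N'$ only translates $v_4$, so by the claim it acts trivially on $(\omega^{\mathrm o})_Z$. By a change of variable in the integral, $z'$ acts there by $q^{-t/2}q^{t}=q^{t/2}$. It follows that
\[
(Y\otimes\omega^{\mathrm o})_{N'}\cong r_{b-t,t}(\alpha')\otimes r_{a-t,t}(\beta)\otimes W',
\]
where $z'$ acts on $W'$ by $q^{t/2}$. The eigenvalues of $z'$ thus lie in $q^{t/2}R_t(\alpha')R_t(\beta)$. By \eqref{E:condition}, $z'-1$ is bijective, so $\HH_*(H,Y\otimes\omega^{\mathrm o})=0$.
\end{proof}

\section{The vanishing theorem}

We can now prove the theorem of Chan and Savin, together with Chan's extension.

\begin{theorem}\label{T:main}
Let $\pi_1$ and $\pi_2$ be irreducible generic representations of $G_{n+1}$ and $G_n$. More generally, let $\pi_1$ be a standard module and $\pi_2$ the contragredient of a standard module. Then
\[
\Hom_{G_n}(\pi_1,\pi_2)\cong\CC\quad\text{and}\quad\Ext^i_{G_n}(\pi_1,\pi_2)=0\text{ for all }i>0 .
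\]
\end{theorem}

We first prove the corresponding statement for $E$. The product formula pairs factors of equal size, and the factors of two given standard modules need not match in this way. We therefore give each factor a cuspidal partner.

\subsection{Doubling}

\begin{proposition}\label{P:standard}
If $\pi$ and $\sigma$ are standard modules of $G_n$, then $E(\pi,\sigma)\cong\CC$.
\end{proposition}

\begin{proof}
Write $\pi=\tau_1\times\dots\times\tau_k$ and $\sigma=\tau_m\times\dots\times\tau_{k+1}$, with $e$ non-increasing from left to right in each product. For every $j$ choose a cuspidal representation $\rho_j$ of the same group as $\tau_j$, with $e(\rho_j)=-e(\tau_j)$. Define two more representations of $G_n$ by
\[
\pi'=\rho_{k+1}\times\dots\times\rho_m,\qquad\sigma'=\rho_k\times\dots\times\rho_1 .
\]
Twisting all the $\rho_j$ by one character $\nu^s$, with $s$ purely imaginary, does not change the numbers $e(\rho_j)$. By (B) and \eqref{E:twist}, all but countably many such twists have the following two properties, which we assume from now on:
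\begin{itemize}
\item[(a)] $\tau_i\times\rho_j\cong\rho_j\times\tau_i$ for all $i$ and $j$;
\item[(b)] $q^{t/2}\notin L_t(\pi)L_t(\sigma')$ and $q^{-t/2}\notin R_t(\pi')R_t(\sigma)$ for $1\leq t\leq n$.
\end{itemize}
By (b) and Proposition \ref{P:product},
\begin{equation}\label{E:first}
E(\pi\times\pi',\sigma'\times\sigma)\cong E(\pi,\sigma)\otimes E(\pi',\sigma').
\end{equation}

We now compute the left hand side in a second way. Consider the two lists of pairs
\[
(\tau_1,\rho_1),\dots,(\tau_k,\rho_k)\qquad\text{and}\qquad(\rho_{k+1},\tau_{k+1}),\dots,(\rho_m,\tau_m).
\]
Along each list, the value of $e$ on the first entry is non-increasing. Merge them, keeping the order within each, into one list $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$ such that $e(\alpha_1)\geq\dots\geq e(\alpha_m)$. Note that $e(\beta_j)=-e(\alpha_j)$. Merging only moves $\tau$'s past $\rho$'s, so (a) gives
\[
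\pi\times\pi'\cong\alpha_1\times\dots\times\alpha_m,\qquad\sigma'\times\sigma\cong\beta_m\times\dots\times\beta_1 .
\]

Take $\alpha=\alpha_1$, $\beta=\beta_1$, $\alpha'=\alpha_2\times\dots\times\alpha_m$ and $\beta'=\beta_m\times\dots\times\beta_2$, and let $c=e(\alpha)=-e(\beta)$. The factors of $\beta'$ have $e\geq-c$, and those of $\alpha'$ have $e\leq c$. By Lemma \ref{L:exponents}, the elements of $L_t(\alpha)L_t(\beta')$ have absolute value at most $1$, and those of $R_t(\alpha')R_t(\beta)$ have absolute value at least $1$. Hence \eqref{E:condition} holds, and Proposition \ref{P:product} splits off the factor $E(\alpha_1,\beta_1)$. The remaining pairs are still in order, so we may repeat this. By Lemma \ref{L:cuspidal} we obtain
\begin{equation}\label{E:second}
E(\pi\times\pi',\sigma'\times\sigma)\cong\bigotimes_{j=1}^mE(\alpha_j,\beta_j)\cong\bigotimes_{j=1}^mE(\tau_j,\rho_j)\cong\CC .
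\end{equation}

Comparing \eqref{E:first} and \eqref{E:second}, we see that $E(\pi,\sigma)$ and $E(\pi',\sigma')$ are both one dimensional. Their degrees are non-negative and add up to $0$, so both lie in degree $0$.
\end{proof}

\subsection{End of the proof}
By (A), the generic case of Theorem \ref{T:main} is contained in the standard case. So let $\pi_2=\sigma^\vee$, where $\pi_1$ and $\sigma$ are standard. For large real $s$, the representation $\nu^s\times\sigma$ of $G_{n+1}$ is again standard. Lemma \ref{L:restriction} and Proposition \ref{P:standard} give
\[
\HH_*(G_n,\pi_1\otimes\sigma)\cong E(\pi_1,\nu^s\times\sigma)\cong\CC .
\]
By Lemma \ref{L:homology}(1), $\Ext^i_{G_n}(\pi_1,\pi_2)$ is dual to $\HH_i(G_n,\pi_1\otimes\sigma)$. It is therefore one dimensional for $i=0$ and zero for $i>0$. \qed

\end{document}
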